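# NON-NORMAL MATHER–JACOBIAN TERMINAL SINGULARITIES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. In characteristic zero a Mather–Jacobian canonical singularity is rational, hence normal and Cohen–Macaulay. We show that this theorem does not extend to positive characteristic. In characteristic two we give a Mather–Jacobian terminal variety which is not even seminormal, and a normal Mather–Jacobian canonical variety which is not Cohen–Macaulay.

## 1. INTRODUCTION

Mather–Jacobian (MJ) discrepancies were introduced by T. de Fernex and R. Docampo [4] and by S. Ishii [8]. They are defined on every variety, normal or not, and they agree with the usual discrepancies on a normal local complete intersection. The basic structure theorem is due to de Fernex and Docampo [4] and to L. Ein, S. Ishii and M. Mustaţă [6]: in characteristic zero an MJ-canonical variety has rational singularities. In particular it is normal and Cohen–Macaulay.

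S. Ishii and A. Reguera [10] showed that the description of MJ-discrepancies by jet schemes holds in every characteristic, and proposed MJ-singularities as a class which can be studied without resolutions or vanishing theorems. The structure theorem is among the properties which they record as known only in characteristic zero. There remained the problem whether an MJ-canonical variety of positive characteristic is normal, Cohen–Macaulay or rational.

For the usual discrepancies several pathologies are known, such as the non-normal plt centers of P. Cascini and H. Tanaka [3] and the terminal singularities of B. Totaro [16] which are not Cohen–Macaulay. These results do not decide the problem, because the MJ-condition is much more restrictive. For instance, in dimension $d$ it forces the embedding dimension to be less than $2d$.

We answer the problem in the negative. Over every algebraically closed field of characteristic two we obtain:

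  (i) an MJ-canonical variety of dimension 15 and an MJ-terminal variety of dimension 25, each of which has a point of depth one at which it is not seminormal (Theorem 3.3);

  (ii) a normal MJ-canonical variety which is not Cohen–Macaulay (Theorem 4.2).

Our examples use characteristic two essentially, and we do not decide whether there are examples in odd characteristic.

The 15-dimensional variety is the cone of trivectors in six variables which are divisible by a vector. Its non-normality in characteristic two is due to J. Weyman [17, Proposition 7.3.10], see also [13]. We give a direct proof which also covers the 25-dimensional variety. The new point is that these varieties satisfy the MJ-conditions. To see this we test a divisor by its maximal divisorial set in the arc space [7], and estimate contact loci using only a quadric and some quartics which vanish on the variety. The example (ii) is a generic link. In characteristic zero W. Niu [14] proved that generic linkage preserves MJ-canonical singularities (see also [9]), and we prove the case we need by counting jets.

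The second section gives the criterion by jet schemes. The third section treats the non-normal examples and the fourth section the normal one.

Throughout, $k$ is an algebraically closed field, and varieties are integral, separated and of finite type over $k$.

## 2. Mather–Jacobian discrepancies and jet schemes

In this section the characteristic is arbitrary and $X$ is a variety of dimension $d$.

**Definition 2.1.** Let $\varphi:X_1\to X$ be a proper birational morphism from a normal variety and $E\subset X_1$ a prime divisor. At the generic point of $E$, the image of $\varphi^*\wedge^d\Omega_X\to\wedge^d\Omega_{X_1}$ is $\wedge^d\Omega_{X_1}(-\widehat k_E E)$ for an integer $\widehat k_E\ge0$. Let $j_E$ be the order along $E$ of the Jacobian ideal $\operatorname{Fitt}_d\Omega_X$. The *MJ-log discrepancy* of $E$ is
$$a_{MJ}(E)=\widehat k_E-j_E+1.$$
We call $X$ *MJ-canonical* (resp. *MJ-terminal*) if $a_{MJ}(E)\ge1$ (resp. $a_{MJ}(E)>1$) whenever $\varphi$ is not an isomorphism at the generic point of $E$.

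If such a divisor has its center not contained in $\operatorname{Sing}X$, then $a_{MJ}(E)$ is the usual log discrepancy over a non-singular variety, and is at least 2. So only the divisors with center in $\operatorname{Sing}X$ have to be checked.

**Problem 2.2.** *Let $\operatorname{char}k>0$ and let $X$ be MJ-canonical. Is $X$ normal? If $X$ is normal, is it Cohen–Macaulay?*

**2.3.** From now on $X_m$ denotes the $m$-jet scheme and $X_\infty$ the arc space. The projections are $\psi_m:X_\infty\to X_m$, $\pi_m:X_m\to X$ and $\pi:X_\infty\to X$. For an ideal $\mathfrak a$, the *contact locus* $\operatorname{Cont}^{\ge m}(\mathfrak a)$ consists of the arcs along which $\mathfrak a$ has order at least $m$. On a non-singular variety $A$, the codimension of a cylinder $\psi_m^{-1}(Z)$ is that of the constructible set $Z\subset A_m$.

The *maximal divisorial set* $C_X(\operatorname{val}_E)$ of [7] is an irreducible closed subset of $X_\infty$ whose generic point $\gamma$ induces the valuation $\operatorname{val}_E$. Its codimension is $\widehat k_E+1$, in the sense that
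$$\dim\overline{\{\psi_{l-1}(\gamma)\}}=ld-\widehat k_E-1\qquad(l\gg0).\tag{2.3.1}$$
This is proved in [5] in characteristic zero and in [10, Theorem 3.13] in arbitrary characteristic.

**Definition 2.4.** Let $\varepsilon$ be a positive integer. We say that $X$ satisfies $(C_\varepsilon)$ if
$$\dim\pi_{m-1}^{-1}(\operatorname{Sing}X)\le md-\varepsilon\quad\text{for every }m\ge1.$$
If $X$ is closed of codimension $c$ in a non-singular variety $A$, with ideal $I$, this is equivalent to
$$\operatorname{codim}\left(\operatorname{Cont}^{\ge m}(I)\cap\pi^{-1}(\operatorname{Sing}X),\ A_\infty\right)\ge cm+\varepsilon\quad\text{for every }m\ge1.$$

The next proposition is one half of the inversion of adjunction in [10, §3]. We include its short proof.

**Proposition 2.5.** *If $X$ satisfies $(C_\varepsilon)$, then $a_{MJ}(E)\ge\varepsilon$ for every divisor $E$ with center in $\operatorname{Sing}X$. Hence $X$ is MJ-canonical, and it is MJ-terminal if $\varepsilon\ge2$.*

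*Proof.* Let $\gamma:\operatorname{Spec}K[[t]]\to X$ be the generic point of $C_X(\operatorname{val}_E)$. The module $\gamma^*\Omega_X$ is the direct sum of $K[[t]]^d$ and a torsion module of length $j_E$. The ideal $(t^l)/(t^{2l})$ has square zero. So the fiber of $X_{2l-1}\to X_{l-1}$ over the $K$-point $\psi_{l-1}(\gamma)$ is the affine space
$$\operatorname{Hom}_{K[[t]]}\left(\gamma^*\Omega_X,\ (t^l)/(t^{2l})\right),$$
of dimension $ld+j_E$ for $l\ge j_E$. By (2.3.1), for $l\gg0$ we obtain
$$2ld-\varepsilon\ge\dim\pi_{2l-1}^{-1}(\operatorname{Sing}X)\ge(ld-\widehat k_E-1)+(ld+j_E)=2ld-a_{MJ}(E).\qquad\square$$

**Lemma 2.6.** *If $X$ satisfies $(C_1)$, then $\dim\operatorname{Sing}X\le d-2$.*

*Proof.* The fiber of $\pi_1$ over a singular point is the Zariski tangent space, of dimension at least $d+1$. The case $m=2$ of $(C_1)$ gives $\dim\operatorname{Sing}X+d+1\le2d-1$. $\square$

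## 3. Non-normal examples in characteristic two

In the rest of the paper $\operatorname{char}k=2$.

**3.1.** We consider a vector space $J$ with a cubic form $N$ and a non-degenerate symmetric bilinear form $T$, in one of two cases:

  (A) $J$ is the space of $3\times3$ matrices, $N$ is the determinant and $T(x,y)=\operatorname{tr}(xy)$;

  (B) $J$ is the space of alternating $6\times6$ matrices, $N$ is the Pfaffian and $T(x,y)=\sum_{i<j}x_{ij}y_{ij}$.

Let $x^\#$ be the gradient of $N$ at $x$ with respect to $T$. It is the adjugate matrix in case (A) and the matrix of $4\times4$ sub-Pfaffians in case (B). Its polarization is $x\times y=(x+y)^\#+x^\#+y^\#$. We have
$$\begin{gathered}N(x+y)=N(x)+T(x^\#,y)+T(x,y^\#)+N(y),\\ T(x,x^\#)=N(x),\qquad N(x^\#)=N(x)^2,\qquad x^{\#\#}=N(x)x.\end{gathered}\tag{3.1.1}$$
The first two identities are Taylor's and Euler's formulas, with $3=1$ in $k$. The last two follow from the matrix identity $xx^\#=N(x)\cdot1$. We also note:

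(3.1.2) The constant $1$, the coordinates of $z$, the coordinates of $z^\#$ and the form $N(z)$ are linearly independent polynomials in $z\in J$.

Let $S=\{w\in J\mid w^\#=0\}$. It is the affine cone over the Segre variety $\mathbb P^2\times\mathbb P^2$ in case (A) and over the Grassmannian $G(2,6)$ in case (B). It spans $J$, and it is a normal Gorenstein variety [2]. Put $n=\dim J$, $e=\operatorname{codim}S$ and $\varepsilon=n-2e$. Then
$$(n,e,\varepsilon)=(9,4,1)\ \text{ in case (A)},\qquad(n,e,\varepsilon)=(15,6,3)\ \text{ in case (B)}.$$
Where an entry of $w$ is non-zero, the $e$ coordinates of $w^\#$ involving that entry have independent differentials. So the equations $w^\#=0$ define a non-singular scheme outside the origin.

**3.2 (Construction).** Let $V=k\oplus J\oplus J\oplus k$, with points $(\alpha,x,y,\beta)$, and let $u$ be the coordinate of $\mathbb A^1$. Put
$$q=\alpha\beta+T(x,y),\qquad Q=\alpha N(y)+\beta N(x)+T(x^\#,y^\#),\qquad F=u^2+qu+Q.$$
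Let $X'\subset V\times\mathbb A^1$ be the closed set on which $F$ and all its partial derivatives vanish. Since $F$ is monic in $u$, the projection $X'\to V$ is finite. Let $X$ be its image. We give $X'$ and $X$ their reduced structures, and write $\nu:X'\to X$ for the projection and $I$ for the ideal of $X$. As $F$ is homogeneous when $u$ has degree 2, the set $X$ is a cone.

The space $V$ and the linear transformations of $V$ used below come from Freudenthal's construction (see [12]). Over $\mathbb Z$, and with suitable signs, $q^2-4Q$ is Freudenthal's quartic form.

**Theorem 3.3.** *The following hold:*

  (i) *$X$ is a variety of codimension $c=e+1$ in $V$, normal outside the origin;*

  (ii) *$\mathcal O_{X,0}$ is not seminormal and has depth one;*

  (iii) *$X$ satisfies $(C_\varepsilon)$.*

*In particular $X$ is neither normal nor Cohen–Macaulay. It is MJ-canonical of dimension 15 in case (A), and MJ-terminal of dimension 25 in case (B).*

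For the proof we need two lemmas. Let $U=\{\alpha\ne0\}\subset V$ and put
$$z=\frac x\alpha,\qquad w=y+\frac{x^\#}\alpha,\qquad b=\frac q\alpha,\qquad u'=u+\frac{N(x)}\alpha.$$
Then $(\alpha,z,w,b)$ identifies $U$ with $\mathbb G_m\times J\times J\times\mathbb A^1$, and $u'$ is a further coordinate on $U\times\mathbb A^1$. The inverse formulas are
$$x=\alpha z,\quad y=w+\alpha z^\#,\quad\beta=b+T(z,w)+\alpha N(z),\quad u=u'+\alpha^2N(z).\tag{3.3.1}$$

**Lemma 3.4.** *On $U\times\mathbb A^1$ we have $F=u'^2+\alpha bu'+\alpha N(w)$. The morphism $\nu$ is an isomorphism over $U$, and*
$$X\cap U=\{b=0,\ w^\#=0\}\simeq\mathbb G_m\times J\times S.$$

*Proof.* By (3.1.1),
$$\begin{aligned}u'^2&=u^2+N(x)^2/\alpha^2,\\ \alpha bu'&=qu+\beta N(x)+T(x,y)N(x)/\alpha,\\ \alpha N(w)&=\alpha N(y)+T(x^\#,y^\#)+T(x,y)N(x)/\alpha+N(x)^2/\alpha^2.\end{aligned}$$
The sum of the right hand sides is $F$. In the new coordinates, the derivatives of $F$ with respect to $u'$, $b$ and $w$ are $\alpha b$, $\alpha u'$ and $\alpha w^\#$. Where these vanish we have $N(w)=T(w,w^\#)=0$, so $F$ and its other derivatives vanish too. Therefore $X'$ is given over $U$ by $u'=b=0$ and $w^\#=0$. $\square$

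**Lemma 3.5.** *There is a group $G$ of automorphisms of $V\times\mathbb A^1$ which preserve $F$ and induce linear automorphisms of $V$, such that finitely many translates $gU$ $(g\in G)$ cover $V\setminus\{0\}$.*

*Proof.* For $a\in J$, let $\sigma_a$ replace $z$ by $z+a$ and fix $\alpha,w,b,u'$. By Lemma 3.4 it preserves $F$. By (3.3.1) it is given in the original coordinates by
$$\begin{aligned}x&\mapsto x+\alpha a,\\ y&\mapsto y+x\times a+\alpha a^\#,\\ \beta&\mapsto\beta+T(y,a)+T(x,a^\#)+\alpha N(a),\\ u&\mapsto u+T(x^\#,a)+\alpha T(x,a^\#)+\alpha^2N(a).\end{aligned}$$
So it extends to an involution of $V\times\mathbb A^1$, linear on $V$. The involution $\tau(\alpha,x,y,\beta,u)=(\beta,y,x,\alpha,u)$ also preserves $F$. Let $G$ be generated by $\tau$ and the $\sigma_a$.

If $v\in V$ is non-zero, the coordinate $\beta$ of $\sigma_a(v)$ is a non-zero polynomial in $a$ by (3.1.2). Hence $\tau\sigma_a(v)\in U$ for some $a$. Finitely many translates suffice by quasi-compactness. $\square$

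*Proof of Theorem 3.3.* (i) By the lemmas, $X\setminus\{0\}$ is covered by the open sets $X\cap gU$, which are irreducible, normal and of codimension $e+1$. The set $X\cap U$ contains the points $(1,z,z^\#,N(z))$, which span $V$ by (3.1.2). As $gU$ is the complement of a hyperplane, $X\cap gU$ meets $X\cap U$. Hence $X\setminus\{0\}$ is irreducible, and so is the cone $X$.

(ii) The finite morphism $\nu$ is an isomorphism outside the origin and has one point over the origin. So $X'$ is a variety and $\nu$ is birational. Let $R=k[X]$ and let $\mathfrak m$ be the ideal of the origin. In $k[X']=R[u]$ we have
$$q=\partial F/\partial u=0,\qquad u^2=Q,\qquad u\,\partial q/\partial v_i=\partial Q/\partial v_i,$$
where the $v_i$ are the coordinates of $V$. The derivatives of $q$ span the linear forms, so $\mathfrak mu\subset R$. Therefore $u^2,u^3\in R$ and $R[u]=R+ku$.

We claim that $u\notin R$. Otherwise, by homogeneity, $u$ is the restriction of a quadratic form $\phi$ on $V$. By (3.3.1) this means
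$$\phi\left(1,\ z,\ w+z^\#,\ T(z,w)+N(z)\right)=N(z)\qquad(z\in J,\ w\in S).$$
Replace $(z,w)$ by $(\lambda z,\lambda^2w)$ and compare the coefficients of $\lambda^3$. The part of $\phi$ which contributes is $\kappa\alpha\beta+B(x,y)$, where $\kappa\in k$ and $B$ is bilinear. So
$$\left(\kappa N(z)+B(z,z^\#)\right)+\left(\kappa T(z,w)+B(z,w)\right)=N(z).$$
Putting $w=0$, we see that the first bracket equals $N(z)$. Hence the second vanishes for all $w\in S$, and $B=\kappa T$ because $S$ spans $J$. But then the first bracket is $2\kappa N(z)=0$, a contradiction.

It follows that $R[u]/R\simeq R/\mathfrak m$, so $u\notin R_{\mathfrak m}$. Since $u^2,u^3\in R$, the ring $R_{\mathfrak m}$ is not seminormal. As $R[u]$ is a domain, $R/\mathfrak m$ injects into $H^1_{\mathfrak m}(R)$. Thus the depth is one.

(iii) The quadratic form $\alpha b=q$ and the coordinates of the quartic expression
$$\alpha^2w^\#=\alpha^2y^\#+\alpha\,(y\times x^\#)+N(x)x$$
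vanish on $X\cap U$. So they belong to $I$.

Fix $m\ge1$. We cover $\operatorname{Cont}^{\ge m}(I)\cap\pi^{-1}(\operatorname{Sing}X)$ by finitely many cylinders of codimension at least $cm+\varepsilon$ in $V_\infty$. The arcs divisible by $t^m$ form a cylinder of codimension $(2n+2)m\ge cm+\varepsilon$. Every other arc is written as
$$\gamma=t^r\delta,\qquad0\le r<m,\quad\delta(0)\ne0.$$
Fix $r$. By Lemma 3.5 we may assume that $\delta(0)\in U$. Then $\delta$ is given by power series $(\alpha,z,w,b)$ with $\alpha$ a unit. If $\gamma\in\operatorname{Cont}^{\ge m}(I)$, the above forms of degrees 2 and 4 give
$$\operatorname{ord}_tb\ge m-2r,\qquad\operatorname{ord}_tw^\#\ge m-4r.$$
The condition on $b$ has codimension at least $m-2r$.

Now fix also $s=\min\{m,\operatorname{ord}_tw\}$. We claim that the conditions on $w$ have codimension at least
$$ns+e(m-4r-2s).$$
Divisibility by $t^s$ has codimension $ns$, which proves the claim if $m-4r-2s\le0$. Otherwise $s<m$, so $w=t^sw'$ with $w'(0)\ne0$. The arc $w'$ has contact of order at least $m-4r-2s$ with the non-singular subvariety $S\setminus\{0\}$ of codimension $e$. This proves the claim.

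Multiplication by $t^r$ raises the codimension of a cylinder in $V_\infty$ by $(2n+2)r$. So the arcs $\gamma$ under consideration lie in a cylinder of codimension at least
$$(2n+2)r+(m-2r)+ns+e(m-4r-2s)=cm+\varepsilon(2r+s).$$
If $r=0$, the condition $\gamma(0)\in\operatorname{Sing}X$ gives $w(0)=0$ by Lemma 3.4. Hence $2r+s\ge1$ in all cases, and (iii) follows.

The last assertions follow from Proposition 2.5 and $\dim X=2n+1-e$. $\square$

The condition $(C_\varepsilon)$ is preserved by taking the product with an affine space. So we obtain:

**Corollary 3.6.** *In characteristic two there are non-normal MJ-canonical varieties of every dimension at least 15, and non-normal MJ-terminal varieties of every dimension at least 25.*

## 4. A normal example which is not Cohen–Macaulay

In this section we show that the second question of Problem 2.2 also has a negative answer. Let $X\subset V$ be the variety of case (A), so that $c=5$. Put $R=k[X]$ and $X^\circ=X\setminus\{0\}$.

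**4.1 (Construction).** Let $g$ be a column vector of generators $g_1,\dots,g_\ell$ of $I$. Let $M$ be the space of $5\times\ell$ matrices $\Lambda$, and let $\mathfrak f\subset k[V\times M]$ be the ideal generated by the five entries of $\Lambda g$. Over $V\setminus X$ it defines a vector subbundle of corank 5 of the trivial bundle with fiber $M$. The closure $Y\subset V\times M$ of this subbundle is a variety of codimension 5, called the *generic link* of $X$.

**Theorem 4.2.** *The variety $Y$ satisfies $(C_1)$, and hence is MJ-canonical. It is normal, but it is not Cohen–Macaulay at the origin.*

To prove the normality we need the following lemma. It can also be deduced from the strong $F$-regularity of the normalization of $X$, due to A. C. Lőrincz [13].

**Lemma 4.3.** *The canonical module $\omega_R=\operatorname{Ext}^5_{k[V]}(R,k[V])$ has depth at least 3 at the origin.*

*Proof.* A canonical module satisfies Serre's condition $(S_2)$. So it is enough to show that $H^2_{\mathfrak m}(\omega_R)=H^1(X^\circ,\omega_{X^\circ})$ vanishes. By Lemmas 3.4 and 3.5, $X^\circ$ is normal and Gorenstein.

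We first give a resolution of $X$. Let $W=L\oplus L'$ with $L=L'=k^3$. The Plücker vector of the graph of $z:L\to L'$ is $(1,z,z^\#,N(z))$. These coordinates identify $V$ with
$$\wedge^3W=\wedge^3L\oplus(\wedge^2L\otimes L')\oplus(L\otimes\wedge^2L')\oplus\wedge^3L',$$
and $S$ with the set of tensors $v\otimes\theta$ in the third summand. The map $\sigma_a$ is induced by the automorphism $l+l'\mapsto l+l'+a(l)$ of $W$, since the two agree on these Plücker vectors, which span $V$.

A point of $X\cap U$ has the form $\sigma_z(\alpha,0,w,0)$ with $w=v\otimes\theta$ and $0\neq v\in L$. The trivector $(\alpha,0,w,0)$ is divisible by $v$. Hence $X$ is contained in the image of the proper morphism
$$\rho:Z=\{([v],\xi)\in\mathbb P^5\times V\mid v\wedge\xi=0\}\longrightarrow V.$$
Here $Z$ is the total space of the bundle $\mathcal E=\mathcal O(-1)\otimes\wedge^2\mathcal Q$ of rank 10, where $\mathcal Q$ is the universal quotient bundle on $\mathbb P^5$. As $\dim Z=15=\dim X$, the image is $X$. The scheme-theoretic fibers of $\rho$ are linear spaces, so $\rho:Z\to X$ is birational. Let $Z^\circ$ be the complement of the zero section. By the normality of $X^\circ$ we have $\rho_*\mathcal O_{Z^\circ}=\mathcal O_{X^\circ}$.

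Every line bundle on $Z^\circ$ comes from $\mathbb P^5$. The line bundle $\rho^*\omega_{X^\circ}$ is trivial on the fiber over $(1,0,0,0)$, which is a plane in $\mathbb P^5$. So it is trivial, and $\omega_{X^\circ}\simeq\mathcal O_{X^\circ}$. Since the zero section has codimension 10, the Leray spectral sequence gives
$$H^1(X^\circ,\omega_{X^\circ})\subset H^1(Z^\circ,\mathcal O)=H^1(Z,\mathcal O)=\bigoplus_{j\ge0}H^1(\mathbb P^5,\operatorname{Sym}^j\mathcal E^*).$$

In every characteristic, $\operatorname{Sym}^j(\wedge^2\mathcal Q^*)$ has a filtration whose factors are the Schur functors of $\mathcal Q^*$ for the partitions of $2j$ with columns of even length [1]. So $\operatorname{Sym}^j\mathcal E^*$ has a filtration with factors
$$\mathcal O(j)\otimes S_{(\lambda,\lambda,\mu,\mu,0)}\mathcal Q^*,\qquad\lambda\ge\mu\ge0,\quad\lambda+\mu=j.$$
Such a factor has the same cohomology as the line bundle of weight $(j,\lambda,\lambda,\mu,\mu,0)$ on the full flag variety. This weight is dominant, so the higher cohomology vanishes by Kempf's theorem [11, II.4.5]. This proves the lemma. $\square$

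*Proof of Theorem 4.2.* We begin with a local description. The variety $Y$ is non-singular over $V\setminus X$. Near a non-singular point of $X$, let $h=(h_1,\dots,h_5)$ be a column of generators of $I$ with independent differentials. After shrinking the neighborhood we can write $g=\Gamma h$, where the matrix $\Gamma$ has rank 5 everywhere. Put $\Phi=\Lambda\Gamma$. Then
$$(v,\Lambda)\longmapsto(h(v),\Phi)$$
is a smooth morphism to the product of $\mathbb A^5$ and the space of $5\times5$ matrices. The ideal $\mathfrak f$ is generated by the entries of $\Phi h$, and $Y$ is the inverse image of the closure of $\{\Phi h=0,\ h\ne0\}$. Where $\operatorname{rank}\Phi\ge4$, this closure is a line bundle over the non-singular variety of matrices of rank 4. Hence $Y$ can be singular here only where $\operatorname{rank}\Phi\le3$.

Next we prove $(C_1)$. As $\mathfrak f$ is contained in the ideal $I_Y$ of $Y$, it is enough to show that the pairs $(\gamma(t),\Lambda(t))$ modulo $t^m$, with center in $\operatorname{Sing}Y$ and with
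$$\Lambda(t)\,g(\gamma(t))\equiv0\pmod{t^m},\tag{4.2.1}$$
form a set of codimension at least $5m+1$. There are two cases.

Assume that $\gamma(0)\in\operatorname{Sing}X$, and fix $j=\min\{m,\operatorname{ord}_\gamma I\}\ge1$. By Theorem 3.3 (iii), $\gamma$ lies in a set of codimension at least $5j+1$. For each $\gamma$, the linear map $\Lambda\mapsto\Lambda g(\gamma)$ has image $\left((t^j)/(t^m)\right)^5$. So (4.2.1) imposes $5(m-j)$ conditions on $\Lambda$. The total codimension is at least $5m+1$.

Assume that $\gamma(0)$ is a non-singular point of $X$. A smooth morphism induces smooth morphisms of jet schemes. So we may count the pairs $(h(t),\Phi(t))$ with $\Phi h\equiv0\pmod{t^m}$ and $\operatorname{rank}\Phi(0)\le3$. Fix $j=\min\{m,\operatorname{ord}_th\}$, which is a condition of codimension $5j$ on $h$. For each $h$, the solutions $\Phi$ of $\Phi h\equiv0$ form a linear space of codimension $5(m-j)$. After a change of basis over $k[t]/(t^m)$, the vector $h$ is $t^j$ times the first basis vector. So this space contains a matrix with $\operatorname{rank}\Phi(0)\ge4$. The rank condition therefore cuts out a proper closed subset, and the total codimension is again at least $5m+1$.

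Thus $Y$ satisfies $(C_1)$. By Proposition 2.5 and Lemma 2.6, it is MJ-canonical and non-singular in codimension one.

Now let $D$ be the scheme defined by $\mathfrak f$. Its irreducible components are $Y$ and $X\times M$, both of codimension 5, so $D$ is a complete intersection. It is non-singular over $V\setminus X$ and at the points where $\Phi$ is invertible. Hence it is generically reduced, and so reduced. Therefore $Y$ and $X\times M$ are linked by $D$. By the theorem of C. Peskine and L. Szpiro [15, §1], at a common point one of two linked schemes is Cohen–Macaulay if and only if the other is.

The origin lies on $Y$, because $Y\supset V\times\{0\}$. By Theorem 3.3 (ii), $X\times M$ is not Cohen–Macaulay there. So $Y$ is not Cohen–Macaulay at the origin.

It remains to check $(S_2)$. As $X^\circ$ is Cohen–Macaulay, the same theorem shows that $Y$ is Cohen–Macaulay outside $\{0\}\times M$. Let $p$ be a point of $Y$ in $\{0\}\times M$, not necessarily closed. We have $I_Y/\mathfrak f\simeq\operatorname{Hom}(\mathcal O_{X\times M},\mathcal O_D)\simeq\omega_R\otimes_kk[M]$, and hence an exact sequence
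$$0\longrightarrow\omega_R\otimes_kk[M]\longrightarrow\mathcal O_D\longrightarrow\mathcal O_Y\longrightarrow0.$$
At $p$ the first term has depth at least 3 by Lemma 4.3. The second is Cohen–Macaulay of dimension at least 15. So $\operatorname{depth}\mathcal O_{Y,p}\ge2$. By Serre's criterion, $Y$ is normal. $\square$

**4.4.** Rational singularities are normal and Cohen–Macaulay, so none of the above varieties has rational singularities. Theorems 3.3 and 4.2 show that the structure theorem of [4] and [6] cannot be extended to all characteristics, even by strengthening "MJ-canonical" to "MJ-terminal" or by adding normality to the hypotheses.
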